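# Sharp slope bounds and loss of complete self-similarity in fluvial landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a minimalist landscape evolution model suggest that the mean boundary slope becomes independent of the channelization index $\mathcal{C_I}$ when this index is large, and that soil diffusion then acts on a vanishing area. We examine both statements analytically in two dimensions. For all erosion exponents $m,n>0$, every steady landscape has boundary slope at most $\mathcal{C_I}^{m/(m+n)}$, so the diffusive share of the sediment flux vanishes at an explicit rate. For $m\le n\le 2-m$, the slope is asymptotically at least $2^{m/n}$, the unchannelized value. For $0<m<1$, we construct steady landscapes that attain the upper bound up to a constant, under rainfall that differs from uniform by at most $e^{-\kappa\mathcal{C_I}}$. In this family an explicit threshold in $\kappa$ separates complete from incomplete self-similarity. Below the threshold, diffusion remains of order one on a fixed fraction of the area.

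## 1. Introduction

A steady landscape exports its uplifted material partly by fluvial erosion and partly by soil diffusion. In the model of Bonetti et al. [1], their competition is governed by the channelization index $\mathcal{C_I}$, and the diffusive export is measured by the mean boundary slope $\hat S_b$. Anand, Bertagni, Drivas and Porporato [2] found numerically that $\hat S_b$ reaches a plateau at large $\mathcal{C_I}$, which is complete self-similarity in Barenblatt's sense [3]. They also argued that diffusion localizes on ridges and valleys. Their analytical support consists of unchannelized one-dimensional solutions for two pairs of exponents.

The first aim of this work is to bound $\hat S_b$ for all two-dimensional steady landscapes, whatever their drainage network. We know of no earlier bound of this kind, nor of a proof that the diffusive share of the export tends to zero. The rigorous results of Binard et al. [4] concern short-time well-posedness and linear stability of a different model.

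The second aim is to determine whether the plateau and the localization are robust properties of the continuum equations. In grid-based models driven by total drainage area, hillslope sediment makes the topography depend on resolution [5] and steepens the channels, as Litwin et al. [6] quantified by scaling arguments and simulations. We prove a steepening effect in the continuum and find its exact exponent. It shows that an exponentially small change in rainfall can destroy both the plateau and the localization. Complete proofs are given in the appendices.

## 2. Governing equations and the hillslope scale

We use the dimensionless variables of [2] on the strip $|\hat x|<1/2$, with $\hat z=0$ on both sides. Solutions are periodic in $\hat y$, with arbitrary period $\hat w$. The steady elevation $\hat z$ and specific contributing area $\hat a$ satisfy

$$\frac{1}{\mathcal{C_I}}\hat\nabla^2\hat z-\hat a^m|\hat\nabla\hat z|^n+1=0,\tag{1}$$

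$$-\hat\nabla\cdot\Big(\hat a\frac{\hat\nabla\hat z}{|\hat\nabla\hat z|}\Big)=R.\tag{2}$$

Here $R\ge1$ is a continuous rainfall field, and $R\equiv1$ is the case of [2]. Let $\hat S_b$ be the mean of $|\hat\nabla\hat z|$ over the boundary. The fraction of the uplift exported by diffusion is $2\hat S_b/\mathcal{C_I}$.

Runoff can concentrate on lines, so the notion of solution must be specified. A *steady state* consists of an elevation $\hat z\in W^{2,q}$, for some $q>2$, and a finite nonnegative measure $\hat a$ that gives no mass to $\{\hat\nabla\hat z=0\}$. Eq. (2) holds in distributions. Eq. (1) holds almost everywhere, with $\hat a$ replaced by the density of its absolutely continuous part.

For $m<1$ this convention is the natural one, since the $m$th powers of mollifications of $\hat a$ converge in $L^1_{\rm loc}$ to the $m$th power of that density. For $m\ge1$ we admit only absolutely continuous $\hat a$. Every solution with bounded slope and bounded $\hat a$ is a steady state in this sense.

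Erosion and diffusion balance at the hillslope length $\ell=\mathcal{C_I}^{-n/(m+n)}$ (compare [7, 8]). Variables without hats are in hillslope units:

$$(\hat x,\hat y,\hat w,\hat a)=\ell\,(x,y,w,a),\qquad \hat z=\mathcal{C_I}\ell^2z,\qquad \hat\nabla\hat z=\mathcal{C_I}^{m/(m+n)}\nabla z.\tag{3}$$

The domain becomes $\Omega=(-L,L)\times(\mathbb R/w\mathbb Z)$, with $L=1/(2\ell)$. Writing $b=-\nabla z$, $p=|b|$ and $\sigma=a/p$, we have

$$\nabla\cdot b=1-E,\qquad \nabla\cdot(\sigma b)=R,\qquad E=a^mp^n=\sigma^mp^{m+n}.\tag{4}$$

An overbar denotes the average over $y$, and $S(x)=\overline{b_1}$ is the mean slope.

## 3. Bounds on the sediment partitioning

**Result 1.** *Let $m,n>0$. Every steady state satisfies*

$$\hat a\ge\frac{|\hat\nabla\hat z|}{\mathcal{C_I}},\qquad 0\le\hat z\le\mathcal{C_I}^{m/(m+n)}\Big(\frac12-|\hat x|\Big),\qquad \hat S_b\le\mathcal{C_I}^{m/(m+n)}.\tag{5}$$

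*If also $m\le n\le2-m$ and $R\le1+\delta$ with $0\le\delta\le1$, then*

$$\hat S_b\ge2^{m/n}\Big(1-\frac mn\delta-\frac{C}{\mathcal{C_I}}\Big),\tag{6}$$

*where $C$ depends only on $m$ and $n$.*

The first inequality in Eq. (5) says that diffusion cannot carry more sediment across a contour than is uplifted above it. It makes the erosion rate at least $p^{m+n}$, and a comparison with planes gives the other two bounds (Appendix A). Eq. (6) follows from sediment and water budgets weighted towards low elevations (Appendix B).

Consequently, the diffusive fraction of the export is at most $2\,\mathcal{C_I}^{-n/(m+n)}$. This proves the global dominance of fluvial erosion observed in [2], without assuming a plateau.

The constant $2^{m/n}$ is optimal. For $R\equiv1$ the unchannelized solution obeys $S'=1-x^mS^n$, so $x^{m/n}S\to1$ as $x\to\infty$ (Appendix E.2) and $\hat S_b\to2^{m/n}$. In this range of exponents, channelization therefore cannot lower the boundary slope to leading order.

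## 4. Incomplete self-similarity and persistent diffusion

### 4.1. Steep landscapes under nearly uniform rainfall

Fix a smooth function $\chi\not\equiv0$ supported in $[1,2]$, with $0\le\chi\le1$. We perturb the rainfall only in two narrow bands beside the divide:

$$R=1+\delta\,\chi(|\hat x|/\ell)\sin^2(\pi\hat y/\hat w),\qquad\delta=e^{-\kappa\mathcal{C_I}}.\tag{7}$$

Define

$$\hat x_\kappa=\Big(\frac{(m+n)\kappa}{mn}\Big)^{n/(m+n)},\qquad\kappa_c=\frac{mn}{m+n}\,2^{-(m+n)/n}.\tag{8}$$

Thus $\hat x_\kappa<1/2$ exactly when $\kappa<\kappa_c$.

**Result 2.** *Let $0<m<1$ and $n>0$. There is $c=c(m,n,\chi)>0$ with the following property. Given $\kappa,\varepsilon>0$, for every sufficiently large $\mathcal{C_I}$ and then every sufficiently small $\hat w$, Eqs. (1), (2) and (7) have a steady state, even in $\hat x$, such that within the strip:*

*(a) the mean slope satisfies $|\hat x^{m/n}\hat S(\hat x)-1|\le\varepsilon$ for $\varepsilon\le\hat x\le\hat x_\kappa-\varepsilon$;*

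*(b) $\hat S(\hat x)\ge c\,\mathcal{C_I}^{m/(m+n)}$ for $\hat x\ge\hat x_\kappa+\varepsilon$;*

*(c) $-\mathcal{C_I}^{-1}\hat\nabla^2\hat z\ge c$ on at least a fraction $c$ of the area where $|\hat x|\ge\hat x_\kappa+\varepsilon$.*

*Moreover, $\hat a$ is a locally bounded function outside a closed set of zero area.*

Together with Result 1, this gives families of steady states for which, as $\mathcal{C_I}\to\infty$,

$$\begin{aligned}&\hat S_b\to2^{m/n}&&\text{if }\kappa>\kappa_c,\\&c\,\mathcal{C_I}^{m/(m+n)}\le\hat S_b\le\mathcal{C_I}^{m/(m+n)}&&\text{if }\kappa<\kappa_c.\end{aligned}\tag{9}$$

Hence the exponent in Eq. (5) cannot be lowered, even for rainfall exponentially close to uniform. For $m=1/2$ and $n=1$, the threshold is $\kappa_c=1/(6\sqrt2)$ and the steep states have $\hat S_b$ of order $\mathcal{C_I}^{1/3}$. By (b), their dimensionless relief diverges at the same rate.

Part (c) shows that a vanishing diffusive export does not imply localized diffusion. Diffusion removes a fixed share of the uplift from a fixed share of the surface. Nearly all of this material is delivered to the valleys, where runoff erodes it.

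### 4.2. Mechanism

We outline the argument, which is carried out in Appendices C–E. Follow a streamline $dX/d\tau=b(X)$ and put $v=1/\sigma$ and $u=v^m$. The streamline equation for contributing area [9, 10], combined with the sediment balance, becomes

$$\dot u=mu(1-Rv)-mp^{m+n}.\tag{10}$$

Water enters a channel when $u$ reaches zero.

For small $w$, all streamlines share nearly the same slope $p\approx S(x)$. On the unchannelized profile $v$ is small far from the divide, so differences in $u$ grow like $e^{m\tau}$. The underlying feedback between flow convergence and incision is the classical one [11].

The travel time to $\hat x$ is $\tau\approx\frac n{m+n}\mathcal{C_I}\hat x^{(m+n)/n}$. A seed of size $e^{-\kappa\mathcal{C_I}}$ therefore matures at $\hat x_\kappa$. Further downstream, channels keep capturing the runoff. The hillslopes are left with little water and must steepen to balance uplift. The main difficulty is to show that this state persists all the way to the boundary.

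## 5. Discussion

### 5.1. Parallels with shear flows and coarsening

Result 1 adds a counterpart of the rigorous drag bounds for shear flows [12] to the turbulence analogy of [1, 2]. The transition in Result 2 resembles the noise-sustained structures of convectively unstable systems [13], whose onset position depends on the logarithm of the forcing.

For small $w$, Eq. (10) couples the streamlines through a single mean field and removes them at $u=0$. This is the structure of the Lifshitz–Slyozov–Wagner model of coarsening, in which the extreme end of the distribution controls the long-time behavior [14]. Here the driest streamline plays that role.

### 5.2. Relation to the simulated plateau

The plateau in [2] is fitted by $63.4^{m/n}$ on a grid 100 cells wide. For $m=1/2$, $n=1$ and $\mathcal{C_I}=10^5$, the hillslope length is about one twentieth of a cell, so the states of Result 2 cannot be represented there.

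If $\hat a\ge h$ everywhere, the comparison in Appendix A gives $\hat S_b\le h^{-m/n}$. This has the form of the fit, with $h$ about 1.6 cells. However, the mesh refinement reported in [2] changed $\hat S_b$ by less than 9%, and we do not claim that the simulated plateau is a numerical artifact.

### 5.3. Scope of the results

Result 1 covers exactly uniform rainfall, whereas Result 2 requires the perturbation (7). That perturbation is small in amplitude, but its period is also small, and our proof gives no explicit value for it. We have not studied the stability of the steep states. Whether they exist for $R\equiv1$, or for $m\ge1$, remains open.

## 6. Conclusion

The boundary slope of a steady landscape grows at most like $\mathcal{C_I}^{m/(m+n)}$, and for $m\le n\le2-m$ it is asymptotically at least $2^{m/n}$. The lower bound is attained by the unchannelized state. For $m<1$, the upper bound is attained up to a constant under exponentially weak rainfall variations. The global dominance of fluvial erosion thus holds for all steady states, while complete self-similarity and localized diffusion can both be lost under such variations.

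## Appendix A. The upper bound

The set $\{p=0\}$ has zero area, because $\nabla\cdot b=0$ almost everywhere on it while Eq. (4) gives $\nabla\cdot b=1$.

Extend $z$ to the plane by odd reflection. Morrey's inequality gives

$$|b(X)-b(Y)|\le g(X)|X-Y|\quad\text{for all }X,Y,\tag{A.1}$$

where $g=C(\mathcal M|\nabla b|^s)^{1/s}$, $2<s<q$, and $\mathcal M$ is the maximal operator. The function $g$ is lower semicontinuous and belongs to $L^q(\Omega)$.

**Sign of $z$.** Given $\epsilon>0$, let $\beta$ be $C^1$ and nonincreasing, zero on $[-\epsilon,\infty)$ and positive elsewhere. Testing the water equation with $\beta(z)$ gives $\int R\beta(z)=\int\beta'(z)p\,da\le0$. Hence $z\ge-\epsilon$, and so $z\ge0$.

**Lower bound on $\sigma$.** Let $\sigma_0$ be the density of the absolutely continuous part of $\sigma$. We first show that

$$\nabla\cdot\big((1-\sigma_0)_+b\big)\le0\quad\text{in }\Omega\cap\{p>0\},\tag{A.2}$$

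by adapting the commutator argument of DiPerna and Lions [15].

Take a closed disc in this set and a smooth cutoff $\psi\ge0$, compactly supported in the set and equal to 1 near the disc. Put $\sigma_\epsilon=\rho_\epsilon*(\psi\sigma)$, with the kernel $\rho(\xi)=\pi^{-1}(1+|\xi|^2)^{-2}$. Then

$$\nabla\cdot(\sigma_\epsilon b)=R_\epsilon+e_\epsilon,\qquad R_\epsilon=\rho_\epsilon*(\psi R+\sigma b\cdot\nabla\psi),$$

$$e_\epsilon(X)=\sigma_\epsilon\nabla\cdot b+\int\big(b(X)-b(Y)\big)\cdot\nabla\rho_\epsilon(X-Y)\,\psi(Y)\,d\sigma(Y).$$

On the disc, $R_\epsilon\to R$ uniformly. Since $|\xi||\nabla\rho|\le4\rho$, Eq. (A.1) gives $|e_\epsilon|\le(|\nabla\cdot b|+4g)\sigma_\epsilon$.

Almost every $X$ is a Lebesgue point of $\sigma$ at which $g$ is finite and $b$ is differentiable. At such a point $\sigma_\epsilon\to\sigma_0$, and the integral tends to $\sigma_0\int(\nabla b\,\xi)\cdot\nabla\rho\,d\xi=-\sigma_0\nabla\cdot b$. Thus $e_\epsilon\to0$ almost everywhere.

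Using $\nabla\cdot b\le1\le R$, we obtain

$$\nabla\cdot\big((1-\sigma_\epsilon)_+b\big)=\mathbf 1_{\sigma_\epsilon<1}(\nabla\cdot b-R_\epsilon-e_\epsilon)\le|R-R_\epsilon|+\mathbf 1_{\sigma_\epsilon<1}|e_\epsilon|.$$

The right side tends to zero in $L^1$ by dominated convergence, which proves Eq. (A.2).

Now test Eq. (A.2) with $(z-\epsilon)_+\zeta(p/\epsilon)$, where $\zeta$ is a smooth step from 0 on $[0,1]$ to 1 on $[2,\infty)$. This gives

$$\int_{z>\epsilon}(1-\sigma_0)_+p^2\zeta(p/\epsilon)\le C\|z\|_\infty\int_{\epsilon<p<2\epsilon}|\nabla b|\longrightarrow0.$$

Interior zeros of $z$ lie in $\{p=0\}$. Hence $\sigma_0\ge1$ almost everywhere, that is, $a\ge p$.

**Comparison.** We now have $\nabla^2z\ge p^{m+n}-1$. Suppose that $z-\lambda(L\mp x)$ has a positive maximum for some $\lambda>1$. The maximum is interior, and $p=\lambda$ there. Then $\nabla^2z$ is bounded below by a positive constant nearby, contradicting the mean value inequality.

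Therefore $z\le L-|x|$, and $p\le1$ on the boundary. Eq. (3) turns these bounds into Eq. (5).

## Appendix B. The lower bound

Here $a$ denotes the density and $\langle\cdot\rangle$ the average over $\Omega$. Set $p_0=L^{-m/n}$, $P=p/p_0$ and $J=aP/L$, so that $E=J^mP^{n-m}$. The weighted arithmetic–geometric mean inequality gives

$$E\le\begin{cases}mJ+(n-m)P+1-n,&m\le n\le1,\\ mJ+(n-1)P^2+(2-m-n)P,&1\le n\le2-m.\end{cases}$$

In both cases,

$$1-E+nP^2\ge(m+n)P-mJ+\min(n,1)(P-1)^2.\tag{B.1}$$

Let $h=\exp(-nz/p_0^2)$, $\theta=\langle h\rangle$ and $\mu=p_0/(nL)=2^{(m+n)/n}/(n\mathcal{C_I})$. We have three relations:

$$\langle h(1-E+nP^2)\rangle=n\mu\frac{S_b}{p_0},\qquad\langle hP\rangle\ge\mu(1-\theta),\qquad\langle hJ\rangle\le\mu(1+\delta)(1-\theta).$$

The first is the divergence theorem for $hb$. The second follows from $\langle1-h\rangle=\langle x\,\partial_xh\rangle$. For the third, test the water equation with $1-h$, approximated by nondecreasing functions of $z$ that vanish near $z=0$, and drop the singular part of $a$.

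Multiplying Eq. (B.1) by $h$ and averaging gives

$$S_b/p_0\ge(1-\theta)(1-m\delta/n).$$

We may assume $S_b\le p_0$. The function $(m+n)P+\min(n,1)(P-1)^2$ has a positive minimum $c$ on $P\ge0$. The same averaged inequality therefore gives $c\,\theta\le(n+2m)\mu$. Since $\mathcal{C_I}^{m/(m+n)}p_0=2^{m/n}$, Eq. (6) follows.

## Appendix C. Existence of steady states

From now on $0<m<1$, $L>2$, and $R$ is given by Eq. (7). We first cap the erosion law and then remove the cap.

### C.1. An elliptic estimate

Let $\mathcal P$ be the cone of continuous nonnegative functions on $\overline\Omega$ that are even in $x$ and in $y$. For $f\in\mathcal P$, solve $\nabla^2z=f-1$ with zero boundary values. Then $b=-\nabla z$ is log-Lipschitz, uniformly for bounded $f$, so its streamlines are unique. Moreover,

$$b=(S_f(x),0)+\tilde b,\qquad S_f(x)=\int_0^x(1-\bar f),\qquad\|\tilde b\|_\infty\le C_mw\|f\|_*,\tag{C.1}$$

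where $\|f\|_*=\sup_x\big(\overline{f^{1/m}}\big)^m$.

To prove the estimate, extend $f$ oddly across $x=\pm L$. The nonzero Fourier modes in $y$ give

$$\tilde b(x,y)=-w\int_{\mathbb R}\int_{-1/2}^{1/2}\nabla\mathcal G(\xi,\eta)f(x-w\xi,y-w\eta)\,d\eta\,d\xi,\qquad\mathcal G=\frac1{2\pi}\ln\big|1-e^{-2\pi(|\xi|+i\eta)}\big|.$$

We have $|\nabla\mathcal G|\le Ce^{-\pi|\xi|}(\xi^2+\eta^2)^{-1/2}$. Its $L^{1/(1-m)}$ norm in $\eta$ is thus at most $C_m|\xi|^{-m}e^{-\pi|\xi|}$, which is integrable. Hölder's inequality gives Eq. (C.1).

### C.2. The capped problem

Choose constants in the following order:

- $x_0=\frac12\,8^{-1/(m+n)}$ and $M=1+(3L+3)^m(2L)^n$;
- $s_0\in(0,x_0/2)$ with $(3L+3)^m(2s_0)^n<1$;
- any $w$ with $C_mwM\le s_0/2$;
- any $N\ge2$ with $N^m(s_0/2)^{m+n}>1$.

Let $\mathcal O$ be the relatively open subset of $\mathcal P$ defined by

$$\|f\|_\infty<1+(2L)^{m+n}N^m,\qquad\|f\|_*<M,\qquad S_f>s_0\ \text{ on }[x_0,L].$$

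For $f\in\overline{\mathcal O}$, the inequality $S_f'\le1$ gives $S_f(x)\le x$ for $x\ge0$, and $|S_f|\le x_0$ in the band $|x|\le x_0$. Hence

$$p^{m+n}\le\tfrac18\ \text{ in the band},\qquad\tfrac12S_f\le b_1\le p\le\tfrac32S_f\ \text{ for }x\ge x_0.\tag{C.2}$$

Followed uphill, every streamline enters the band within time $T=2L/s_0$ and stays there.

For $k\in[0,1]$, consider along the streamline that reaches $X$ at time 0 the equation

$$\dot v=v\big(1-Rv-kp^{m+n}\max(v,1/N)^{-m}\big).\tag{C.3}$$

In the band $R=1$. There the right side is positive at $v=3/4$, nonpositive at $v=1$, and has $v$-derivative at most $-1/2$ in between. So exactly one solution lies in $[3/4,1]$ for all $\tau\le-T$. It continues to time 0 within $(0,1]$, and we call its final value $v(X)$.

By this contraction, $v(X)$ depends continuously on $k$ and on the values of $(p,R)$ along the streamline, for locally uniform convergence on $(-\infty,0]$. Define

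$$\mathcal T_kf=kp^{m+n}\max(v,1/N)^{-m}.$$

This is a continuous compact map from $[0,1]\times\overline{\mathcal O}$ to $\mathcal P$. Indeed, any sequence of data has a subsequence along which $k$ converges and $b$ converges uniformly to a log-Lipschitz field. Streamlines through converging points then converge, so $v$ converges uniformly.

Suppose that $E=\mathcal T_kE$. Then $\sigma=1/v$ obeys $\dot\sigma+\sigma\nabla\cdot b=R$. Liouville's formula for the Jacobian of the flow holds by mollification, because $b$ is log-Lipschitz with continuous divergence. It gives $\nabla\cdot(\sigma b)=R$, and hence

$$\overline{\sigma b_1}(x)=\int_0^x\bar R\le x+1\qquad(x\ge0).\tag{C.4}$$

For $x\ge x_0$, Eqs. (C.2) and (C.4) give $\overline{\sigma p}\le3L+3$. Therefore

$$\bar E\le\big(\overline{E^{1/m}}\big)^m\le(3L+3)^m(2S)^n<M.$$

In the band $E\le1/6$, so $S(x_0)\ge5x_0/6>s_0$. Beyond the band, $S'=1-\bar E>0$ wherever $S=s_0$. Thus $S>s_0$ on $[x_0,L]$. Also $\|E\|_\infty\le(2L)^{m+n}N^m$, so no fixed point lies on the relative boundary of $\mathcal O$.

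The fixed point index in a cone is invariant under compact homotopies without boundary fixed points [16, §11]. It equals 1 for the constant map $\mathcal T_0=0\in\mathcal O$. Hence $\mathcal T_1$ has a fixed point in $\mathcal O$, which we call a *capped solution*.

### C.3. Estimates independent of the cap

For $x\ge x_0$, write the streamline from $(x_0,w\alpha)$, $|\alpha|\le1/2$, as $y=w\eta(x,\alpha)$. Let $I=\int Rv\,d\tau$, starting at $x_0$, and put $W=(\sigma b_1)(x_0,w\alpha)\,e^I$.

For every continuous periodic $\psi$, Liouville's formula shows that $\psi(\alpha)e^{-I}\sigma b$ is divergence-free. Equating its fluxes through two sections gives

$$b_1\partial_\alpha\eta=vW,\qquad dx\,d\eta=vW\,d\tau\,d\alpha.\tag{C.5}$$

Since $I\le2T$, the function $W$ is bounded independently of $w$ and $N$.

Set $\gamma=(1-m)/2$ and $q=1+(1-\gamma)/m$, so that $q>2$. Eq. (C.3) gives $\frac d{d\tau}v^\gamma\le\gamma(1-v^\gamma E)$. Thus $\int v^\gamma E\,d\tau\le T+1/\gamma$ outside the band. Since $E\le Cv^{-m}$, we also have $vE^q\le Cv^\gamma E$. By Eq. (C.5), $E$ is bounded in $L^q(\Omega)$ independently of $N$.

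Finally, define $u$ along each streamline by $u=v^m$ in the band and

$$\dot u=mu_+(1-Ru_+^{1/m})-mp^{m+n}.\tag{C.6}$$

This equation does not involve $N$. The functions $v$ and $u_+^{1/m}$ agree until they reach $1/N$, and by the choice of $N$ both stay below $1/N$ afterwards. Hence

$$|v-u_+^{1/m}|\le1/N.\tag{C.7}$$

### C.4. Removing the cap

Fix $w$. Along a subsequence $N\to\infty$, the capped elevations $z_N$ converge to some $z$, weakly in $W^{2,q}$ and strongly in $C^1$.

We claim that from almost every point the uphill streamline of $z$ is unique. The argument follows Caravenna and Crippa [17]. Let $g$ be the function in Eq. (A.1) for the limit field. The uphill flow $\Phi^N_t$ of $z_N$ maps $\Omega$ injectively into itself, with Jacobian at least $e^{-t}$. Therefore

$$\int_\Omega\int_0^\infty e^{-2t}g(\Phi^N_tX)\,dt\,dX\le\|g\|_{L^1}.$$

Fatou's lemma, the Arzelà–Ascoli theorem and lower semicontinuity give, for almost every $X$, a limit streamline along which $g$ is locally integrable. By Eq. (A.1) and Gronwall's inequality, every uphill streamline from $X$ coincides with it.

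At such a point, the streamlines of $z_N$ from any $X_N\to X$ converge to that of $z$. Eqs. (C.6) and (C.7), with the contraction in the band, show that $v_N(X_N)$ has a limit $v(X)$ independent of the sequence $X_N$.

By Eqs. (C.2) and (C.4), $\sigma_N$ is bounded in $L^1$, so $v>0$ almost everywhere. Almost every point therefore has a neighborhood on which $\sigma_N$ is uniformly bounded for large $N$. Any weak-$*$ limit $\sigma$ then equals $1/v$, and is locally bounded, on an open set of full area.

Furthermore, $E_N\to v^{-m}p^{m+n}$ almost everywhere, and hence in $L^1$. The water equation passes to the limit because $b_N\to b$ uniformly. Thus $z$ and $a=p\sigma$ form a steady state with the regularity stated in Result 2.

## Appendix D. The limit of closely spaced valleys

Fix $L$ and $\delta$, and take the steady states of Appendix C for any sequence $w_j\to0$. For each $j$, choose a capped solution with $N_j\ge j$ that approximates the steady state within $1/j$, in $C^1$ for $z$ and in mean absolute value for $E$.

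The mean slopes of these capped solutions are uniformly Lipschitz. Along a subsequence they converge uniformly to some $S$, with $S\ge s_0$ on $[x_0,L]$. By Eq. (C.1), $b\to(S,0)$ uniformly.

Since $S$ is Lipschitz, the $x$-coordinate of an uphill streamline from $(x_0,y)$ has a limit independent of $y$. Hence $v(x_0,y)$ tends uniformly to a constant $v_0\in[3/4,1]$. By Eq. (C.4), $W(x_0,\alpha)\to x_0$.

The functions $\eta$ are uniformly Lipschitz, by Eq. (C.5) and the bound $|\partial_x\eta|=|b_2|/(wb_1)\le2C_mM/s_0$. They converge uniformly along a further subsequence. Then $u$ and $W$ converge uniformly too, since they solve ordinary differential equations with converging coefficients.

With $dx=S\,d\tau$ and $v=u_+^{1/m}\in[0,1]$, the limit satisfies the *reduced system*

$$\dot u=mu_+(1-Rv)-mS^{m+n},\qquad\dot W=RvW,\qquad S\,\partial_\alpha\eta=vW.\tag{D.1}$$

Here $R=1+\delta\chi(x)\sin^2\pi\eta$. By symmetry $\eta=\alpha$ for $\alpha=0,\pm1/2$, and at $x_0$ we have $u=v_0^m$ and $W=x_0$.

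Where $u>0$, the capped erosion rates converge to $S^{m+n}/u$. Also $\partial_\alpha\eta$ converges uniformly. For any interval $J\subset[x_0,L]$ and any $c>0$, Fatou's lemma therefore gives, for the erosion rates $E_j$ of the steady states,

$$\liminf_j\frac{\big|\{x\in J,\ E_j\le1-c\}\big|}{w_j}\ge\iint_{\{x\in J,\ u>0,\ S^{m+n}/u<1-2c\}}\partial_\alpha\eta\,d\alpha\,dx.\tag{D.2}$$

The sequence $w_j$ was arbitrary. It thus suffices to prove (a)–(c) for every solution of the reduced system. After adjusting $c$ and $\varepsilon$, they hold for the steady states at all sufficiently small $w$.

## Appendix E. Analysis of the reduced system

Put $\Lambda=\ln(1/\delta)=\kappa\mathcal{C_I}$, assumed large. Constants, including those implicit in $\asymp$, depend only on $m,n,\chi$ unless marked otherwise. All statements refer to the range $x\le L$.

### E.1. Basic bounds and the seed

Let $Q=\int W\,d\alpha$. Eq. (D.1) gives

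$$S=\int vW\,d\alpha,\qquad x\le Q\le x+\delta,\qquad S'=1-S^{m+n-1}\int v^{1-m}W\,d\alpha.\tag{E.1}$$

The last integral lies between $S$ and $S^{1-m}Q^m$. Hence $1-(x+1)^mS^n\le S'\le1-S^{m+n}$, and by comparison

$$c(x+1)^{-m/n}\le S\le1.\tag{E.2}$$

A star denotes the streamline $\alpha=0$, on which $R=1$. Put $d=u_*-u$ and $F(u)=mu_+(1-u_+^{1/m})$, so that $-1\le F'\le m$ for $u\le1$. Then

$$\dot d=F(u_*)-F(u)+m\delta\chi\,u_+v\sin^2\pi\eta.\tag{E.3}$$

Since $d=0$ initially, $d\ge0$ throughout. Thus $S\le v_*Q$, which gives

$$v_*\ge c(x+1)^{-(m+n)/n}.\tag{E.4}$$

By Eq. (E.2), the interval $[x_0,2]$ is crossed in bounded time. On it $d\le C\delta$, so $v\asymp1$, $W\asymp1$ and $\partial_\alpha\eta\asymp1$. Consequently $\sin^2\pi\eta\asymp\alpha^2$, and Eq. (E.3) gives $d\asymp\delta\alpha^2$ at $x=2$.

We now measure $\tau$ from $x=2$, beyond which $R=1$. With $r=1-u/u_*$,

$$r\asymp\delta\alpha^2,\qquad W\asymp1,\qquad v_*\asymp1\qquad\text{at }\tau=0.\tag{E.5}$$

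### E.2. Upstream of the transition

Define

$$\tau_0=\frac{\Lambda-C_0\ln\Lambda}m,\qquad\tau_1=\frac{\Lambda+5\ln\Lambda}m,\qquad C_0=1+\frac{m(m+n)}n.$$

For $0\le\tau\le\tau_0$, we have $x\le2+\tau$ and $d\le C\delta e^{m\tau}\le C\Lambda^{-C_0}$. Eq. (E.4) then gives $r\le C/\Lambda$, and Eq. (E.1) becomes

$$S'=1-\big(1+O(1/\Lambda)\big)x^mS^n.$$

Fix a small $\epsilon>0$. For large $\Lambda$, we have $S'\ge c_\epsilon$ below the curve $(1-\epsilon)x^{-m/n}$ and $S'\le-c_\epsilon$ above the curve $(1+\epsilon)x^{-m/n}$. The slopes of these curves tend to zero, and $0<S\le1$. So there is $X_\epsilon$, independent of $\Lambda$, such that

$$|x^{m/n}S-1|\le\epsilon\qquad\text{for }x\ge X_\epsilon,\ \tau\le\tau_0.\tag{E.6}$$

The same argument applies, for all large $x$, to the unchannelized solution.

In this range, integrating $d\tau=dx/S$ gives

$$\tau=\frac n{m+n}x^{(m+n)/n}\big(1+O(\epsilon)\big)+O_\epsilon(1).$$

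Between $\tau_0$ and $\tau_1$, $x$ increases by only $O(\ln\Lambda)$, because $S\le1$. Therefore, for large $\Lambda$,

$$\hat x\le(1-C\epsilon)\hat x_\kappa\ \Rightarrow\ \tau\le\tau_0,\qquad\hat x\ge(1+C\epsilon)\hat x_\kappa\ \Rightarrow\ \tau\ge\tau_1.\tag{E.7}$$

Since $\hat x^{m/n}\hat S=x^{m/n}S$, Eqs. (E.6) and (E.7) prove (a).

### E.3. Downstream of the transition

Define

$$E_*=\frac{S^{m+n}}{u_*},\qquad A=\int_0^\tau v_*,\qquad\Gamma=\delta\exp\int_0^\tau(mE_*-v_*),\qquad B=e^A\Gamma^{-1/2}.$$

The factor $\Gamma$ is the amplified seed, and $B$ will bound the runoff not yet captured by channels. Note that $\dot v_*=v_*(1-v_*-E_*)$.

Once $u$ reaches zero, it stays nonpositive. While $u>0$, Eq. (D.1) gives

$$\dot r=r\big(mE_*-v_*\phi(r)\big),\qquad\phi(r)=\frac{m(1-r)\big(1-(1-r)^{1/m}\big)}r.$$

The mean value theorem and Bernoulli's inequality give $1-r/m\le(1-r)^{1/m}\le\phi\le1$. Also $v=v_*(1-r)^{1/m}$. With $H=\int_0^\tau v_*r$, Eq. (E.5) therefore yields, while $u>0$,

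$$c\,\Gamma\alpha^2\le r\le C\,\Gamma\alpha^2e^{H/m},\qquad c\,e^{A-H/m}\le W\le Ce^A.\tag{E.8}$$

**Step 1: $B$ is bounded below.** If $v>0$ then $r<1$, so $|\alpha|\le C\Gamma^{-1/2}$ by Eq. (E.8). Hence $S\le Cv_*B$ and $E_*\le CB^{m+n}v_*^n$. Since $\dot B/B=\frac32v_*-\frac m2E_*$,

$$\frac d{d\tau}\Big(\ln B+\frac{v_*^n}n\Big)\ge v_*^n-2E_*\ge v_*^n(1-CB^{m+n}).$$

The right side is nonnegative whenever $B$ is below a constant $c_1\le1$. We have $B(0)\ge1$ and $0<v_*\le1$, so

$$B\ge c_1e^{-1/n}\qquad\text{for all }\tau\ge0.\tag{E.9}$$

**Step 2: streamlines near the driest one survive.** Fix $\tau$ and set $Z=\Gamma(\tau)e^{A(\tau)}$. The product $\Gamma e^A$ is nondecreasing. Together with Eq. (E.9), this gives

$$\Gamma(t)\le\min\big(Ce^{2A(t)},\,Ze^{-A(t)}\big)\qquad\text{for }t\le\tau.$$

Using $v_*dt=dA$ and splitting at $e^A=Z^{1/3}$, we obtain

$$\sup_{t\le\tau}\Gamma+\int_0^\tau\Gamma v_*\,dt\le CZ^{2/3}.$$

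Consider the labels $|\alpha|\le\theta\min(1,Z^{-1/3})$. As long as $H\le1$ and $r\le1/2$, Eq. (E.8) gives $r+H\le C\theta^2$. For $\theta$ below a fixed constant, continuity extends this bound to all of $[0,\tau]$.

These labels therefore have $v\ge cv_*$ and $W\ge ce^A$. Since $e^AZ^{-1/3}=B^{2/3}$, at time $\tau$ they satisfy

$$r\le C\theta^2,\qquad\int_{|\alpha|\le\theta\min(1,Z^{-1/3})}vW\,d\alpha\ge c\,\theta\,v_*\min(e^A,B^{2/3}).\tag{E.10}$$

In particular,

$$1\ge S\ge c\,v_*\min(e^A,B^{2/3}).\tag{E.11}$$

**Step 3: the slope stays of order one.** Let $G=(\delta e^{m\tau})^{1/(m+3)}$. The equation for $v_*$ gives $\Gamma u_*=u_*(0)\,\delta\,e^{m\tau-(m+1)A}$. Hence

$$B^2\asymp v_*^m(e^A/G)^{m+3}.\tag{E.12}$$

By Eq. (E.11), either $v_*e^A\le C$ or $v_*^3B^2\le C$. In the second case, Eq. (E.12) gives $v_*e^A\le CG$. Thus $\frac d{d\tau}e^A\le C(1+G)$, and so $e^A\le C(1+\tau+G)$.

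For large $\Lambda$ and $\tau\ge\tau_1$, we have $G\ge1+\tau$. Indeed, $G(\tau_1)\ge\Lambda^{5/4}$, and $G$ grows exponentially. Hence $e^A\le CG$ for $\tau\ge\tau_1$. Eqs. (E.9) and (E.12) give $c\le B^2\le Cv_*^m$. By Eq. (E.11),

$$v_*\ge c,\qquad S\ge c\qquad\text{for }\tau\ge\tau_1.\tag{E.13}$$

With Eqs. (3) and (E.7), this proves (b).

### E.4. The area on which diffusion acts

Let $I$ be a time interval beyond $\tau_1$. By Eq. (E.13), there is a constant $c_2\in(0,1)$ such that

$$\int_I(1-E_*)\,d\tau=\int_Iv_*\,d\tau+\big[\ln v_*\big]_{\partial I}\ge c_2|I|-C.$$

Since $1-E_*\le1$, the times in $I$ at which $E_*\le1-c_2/2$ have measure at least $c_2|I|/2-C$.

Choose $\theta$ in Eq. (E.10) to be a sufficiently small constant. At these times the corresponding labels satisfy

$$\frac{S^{m+n}}u=\frac{E_*}{1-r}<1-\frac{c_2}4.$$

By Eqs. (E.9), (E.10) and (E.13), they fill a fraction $\int(vW/S)\,d\alpha\ge c$ of the cross-section. Also $c\,d\tau\le dx\le d\tau$ beyond $\tau_1$.

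Now let $J$ correspond to $\hat x_\kappa+\varepsilon\le\hat x\le1/2$. If this range has positive length, then $|J|\to\infty$ as $\mathcal{C_I}\to\infty$. The right side of Eq. (D.2), with $c=c_2/8$, is then at least a constant multiple of $|J|$. Since $1-E=-\mathcal{C_I}^{-1}\hat\nabla^2\hat z$, this proves (c) and completes the proof of Result 2.
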